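\documentclass[10pt,notitlepage]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\Im{\operatorname{Im}}
\def\Ker{\operatorname{Ker}}
\def\sign{\operatorname{sign}}
\def\tr{\operatorname{tr}}
\def\Sp{\operatorname{Sp}}
\def\Lag{\operatorname{Lag}}
\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\R{\mathbf{R}}
\def\C{\mathbf{C}}
\def\M{\mathcal{M}}
\def\g{\mathfrak{g}}

\begin{document}
\title{Class functions on mapping class groups and bounded differences of Meyer cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sato showed that the two Meyer cocycles on $\M_{g,2}$ obtained by closing the surface with an annulus and with two disks differ by the coboundary of a bounded class function. We determine exactly when such an identity holds for Meyer cocycles coming from embeddings and coverings of surfaces, or from any families of abelian varieties over a quasi-projective base. An integral combination of these cocycles has a bounded cobounding function if and only if the same combination of Siegel metrics vanishes, and if and only if the same combination of trace forms vanishes on the Lie algebra of the monodromy group.

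For every embedding of a surface with any number of boundary components, we give the function explicitly, lift the identity to the Witt group of $\Q$, and find the exact maximum of the difference.
\end{abstract}
\tableofcontents

\section{Introduction}
We write $\Sigma_{g,r}$ for a compact connected oriented surface of genus $g$ with $r$ boundary circles, and $\M_{g,r}$ for its mapping class group relative to the boundary. The index $r$ is dropped when it is $0$. Let $V$ be a rational vector space with a symplectic form $x\cdot y$. To $A,B\in\Sp(V)$, Meyer \cite{meyer72,meyer73} attached the symmetric form
\begin{equation}\label{meyerform}
(x+y)\cdot(1-B)y'\quad\text{on}\quad\{(x,y)\in V\oplus V\mid (A^{-1}-1)x+(B-1)y=0\}.
\end{equation}
Its signature $\tau_V(A,B)$ is the Meyer cocycle. We denote by $\hat\tau_V(A,B)$ its class in the Witt group $W(\Q)$; the Witt class of a degenerate form always means that of its quotient by the radical. Taking $V=H_1(\Sigma_g;\Q)$ gives cocycles $\tau_g$ and $\hat\tau_g$ on $\M_g$. Up to an orientation convention, $\tau_g$ computes the signature of $\Sigma_g$ bundles over a pair of pants. A function $\phi$ \emph{cobounds} a cocycle if that cocycle equals $\delta\phi(A,B)=\phi(A)+\phi(B)-\phi(AB)$.

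Capping the boundary with disks defines $\theta:\M_{g,r}\to\M_g$, and attaching an annulus defines $\eta:\M_{g,2}\to\M_{g+1}$. Sato \cite{sato} constructed a class function $m:\M_{g,2}\to\mathbf{QP}^1$ and proved
\begin{equation}\label{sato}
\eta^*\tau_{g+1}-\theta^*\tau_g=\delta\sign m .
\end{equation}
For large $g$, homological stability \cite{harer} gives some cobounding function. Sato's function is explicit and \emph{bounded}, so the two cocycles agree even in bounded cohomology. Kuno and Sato \cite{kunosato} later found a bounded cobounding function of $\tau_g$ on the handlebody group, and on the stabilizer of a Lagrangian subspace. Isotropic reduction of signatures also appears in Kim, Pansu and Wan \cite{kpw}.

In the opposite direction, Burger, Iozzi and Wienhard \cite{bi,biw} proved that bounded K\"ahler classes distinguish Zariski dense representations into Hermitian groups which are not of tube type. The symplectic group is of tube type, and for it that statement is false (Remark \ref{needed}).

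In this paper we determine all identities of the type \eqref{sato} which come from complex algebraic geometry. Consider symplectic representations $V_1,\dots,V_k$ of a group which, after an isotropic reduction, are monodromies of families of abelian varieties over a common quasi-projective base. This includes all homomorphisms between finite index subgroups of mapping class groups obtained by lifting to a covering and embedding it in a closed surface. Our main theorem (Theorem \ref{main}) says that, for integers $c_j$,
\[
\sum_j c_j\tau_{V_j}\ \text{has a bounded cobounding function}\iff\sum_j c_j\tr(\xi_j^2)=0\ \text{ for all }(\xi_j)\in\g,
\]
where $\g$ is the Lie algebra of the Zariski closure of the monodromy. Both conditions are equivalent to a pointwise identity between Siegel metrics. There is no assumption on the genus or on the size of the monodromy group. As a consequence, the bounded class of the Meyer cocycle determines a family with Zariski dense monodromy up to finite \'etale base change, isogeny and constant factors (Corollary \ref{isogeny}).

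We also extend Sato's formula itself (Theorem \ref{explicit}). Let $f:\M_{g,r}\to\M_h$ be induced by any embedding of $\Sigma_{g,r}$ in $\Sigma_h$, and let $r-n$ be the number of complementary components. We define a class function $m_f$ with values in the Lagrangian Grassmannian of $\Q^{2n}$, whose Witt class cobounds $f^*\hat\tau_h-\theta^*\hat\tau_g$. This is finer than \eqref{sato} already for $f=\eta$. The maximum of $|f^*\tau_h-\theta^*\tau_g|$ is exactly $n+2\min(n,2g)$.

Finally we evaluate the criterion for coverings (Theorem \ref{cover}). For $g\ge2$, a homomorphism $f$ built from a covering has the bounded Meyer class of $\theta$ only if it comes from an embedding of $\Sigma_{g,r}$ itself. Two coverings with the same permutation character always satisfy an identity like \eqref{sato}. We prove the converse of this last assertion only under additional hypotheses. It is false in genus $1$ and $2$, and we do not settle it for all coverings in genus $g\ge3$.

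Several of the tools are due to others. The description of the Meyer cocycle by Maslov indices goes back to Wall, Meyer and Turaev \cite{wall,meyer72,turaev}. For integral matrices, the signature version of Theorem \ref{explicit}(1) can also be deduced from \cite{kunosato}. We use double ergodicity as in Burger--Monod \cite{bm} and \cite{bi}, Calabi's polarization of K\"ahler potentials \cite{calabi}, and Deligne's results on monodromy \cite{hodge2}. What joins them here is that, along a period map, the argument of the Bergman kernel is both bounded and harmonic in each variable.

Section 2 constructs the class function. Section 3 proves the formula and the main theorem, and then treats coverings.

\section{Class function $m$ with values in a Lagrangian Grassmannian}
Homology has rational coefficients unless stated otherwise.

\subsection{Construction of the class function}
Let $I\subset V$ be an isotropic subspace of dimension $n$, and let $P_I\subset\Sp(V)$ be its stabilizer. Each $A\in P_I$ induces a symplectic automorphism $\bar A$ of $\bar V=I^\perp/I$.

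Let $\Lag(I)$ be the set of $n$-dimensional subspaces of $I^*\oplus I$ on which the bilinear form
\[
((\lambda,u),(\lambda',u'))\mapsto\lambda(u')
\]
is symmetric. For $m\in\Lag(I)$, we write $\langle m\rangle\in W(\Q)$ and $\sign m\in[-n,n]$ for the Witt class and the signature of this form on $m$. For $x\in V$, define $\lambda_x\in I^*$ by $\lambda_x(u)=x\cdot u$.

\begin{definition}
For $A\in P_I$, put $U_A=\{x\in V\mid(1-A)x\in I\}$ and
\[
m(A)=\{(\lambda_x,(1-A)x)\mid x\in U_A\}\subset I^*\oplus I .
\]
\end{definition}

\begin{lemma}\label{lag}
We have $m(A)\in\Lag(I)$, and $\langle m(A)\rangle$ is the Witt class of the form $x\cdot(1-A)x'$ on $U_A$.
\end{lemma}
\begin{proof}
Let $x,x'\in U_A$, $u=(1-A)x$ and $u'=(1-A)x'$. From $x\cdot x'=(x-u)\cdot(x'-u')$ and $u\cdot u'=0$ we get $x\cdot u'=x'\cdot u$, which is the symmetry.

Put $R=(1-A)V$, so that $\Ker(1-A)=R^\perp$. Then $\dim U_A=\dim R^\perp+\dim(R\cap I)$, and the surjection $U_A\to m(A)$ has kernel $(R+I)^\perp$. Hence $\dim m(A)=n$. This surjection pulls the form on $m(A)$ back to $x\cdot(1-A)x'$.
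\end{proof}

Now let $S=\Sigma_{g,r}$ with $r\ge1$. For a compact surface $Y$, let $\hat Y$ be the closed surface obtained by capping its boundary with disks.

\begin{definition}
Let $Y\to S$ be a finite covering, possibly disconnected, and let $Y\subset\Sigma_h$ be an orientation preserving embedding. The mapping classes which have a lift to $Y$ fixing $\partial Y$ pointwise form a finite index subgroup $\Gamma_Y\subset\M_{g,r}$. This lift is unique. Extending it by the identity gives a homomorphism $f:\Gamma_Y\to\M_h$, which we call \emph{geometric}.
\end{definition}

Branched coverings are included, as the maps $\hat Y\to\Sigma_g$. The homomorphisms $\theta$ and $\eta$ are geometric, with $Y=S$.

Let $V=H_1(\Sigma_h)$, and let $I$ be spanned by the components of $\partial Y$. It is isotropic and fixed pointwise by $\Gamma_Y$. If $Y'$ is the closure of $\Sigma_h-Y$, the Mayer--Vietoris sequence gives an equivariant orthogonal decomposition
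\begin{equation}\label{mv}
\bar V=H_1(\hat Y)\oplus H_1(\hat Y'),
\end{equation}
with trivial action on the second summand. We define
\[
m_f:\Gamma_Y\to\Lag(I),\qquad m_f(\varphi)=m(f(\varphi)_*).
\]
If $Y=S$, then $n=\dim I$ is $r$ minus the number of components of $Y'$.

\begin{remark}
Take $f=\eta$. Then $I$ is spanned by a boundary class $[S_1]$. An arc $l$ between the two boundary circles closes up to a class $\bar l$ with $\bar l\cdot[S_1]=1$. Sato's value $[p:q]$ is characterized by an equation $p(\varphi(l)-l)=-q[S_1]+(\varphi_*-1)v$ with $v\in H_1(S)$. This says $(1-\eta(\varphi)_*)(p\bar l-v)=q[S_1]$. So $m_\eta$ is Sato's function, and $\langle m_\eta(\varphi)\rangle$ is the class of the form $pq\,t^2$.
\end{remark}

\subsection{Some properties of the class function}
\begin{lemma}
The function $m_f$ is a class function. For each integer $k\ne0$,
\[
m_f(\varphi^k)=\{(\lambda,ku)\mid(\lambda,u)\in m_f(\varphi)\}.
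\]
\end{lemma}
\begin{proof}
Let $A$ and $C$ fix $I$ pointwise, and let $x\in U_A$. Then $\lambda_{Cx}=\lambda_x$ and $(1-CAC^{-1})Cx=(1-A)x$. Also $(1-A^k)x=k(1-A)x$. These give inclusions between subspaces of the same dimension $n$, hence equalities.
\end{proof}

\begin{proposition}\label{attained}
If $Y=S$, then $\delta\sign m_f$ takes the value $n+2\min(n,2g)$.
\end{proposition}
\begin{proof}
The handles of $Y'$ span a unimodular sublattice of $H_1(\Sigma_h;\Z)$ with trivial action. Let $L$ be its orthogonal complement, of rank $2g+2n$. Let $H\subset L$ be spanned by the handles of $S$. Choose boundary classes $a_1,\dots,a_n$ forming a basis of $I_\Z=I\cap L$.

The pointwise stabilizer of $I_\Z$ in $\Sp(L)$ has a filtration whose quotients are $\Sp(H)$, $\operatorname{Hom}(H,I_\Z)$ and the group of symmetric integral $n\times n$ matrices. Write $T_y$ for the transvection along $y$. These quotients are generated respectively by the $T_x$, by the $T_x^{-1}T_{x+a_j}$, and by the $T_{a_j}$ and $T_{a_j+a_k}$ with $j\neq k$. Here $x\in H$ is primitive. All the classes involved are represented by simple closed curves in $S$. So $\M_{g,r}$ maps onto this stabilizer.

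The pair $(L,I_\Z)$ is determined up to isomorphism by $(g,n)$, and $\sign m$ is additive under orthogonal sums. It therefore suffices to realize the values $6$, $3$, $1$ for $(g,n)=(1,2)$, $(1,1)$, $(0,1)$. Indeed, for $n\le2g$ we add $\lfloor n/2\rfloor$ blocks of the first kind, at most one of the second, and identity blocks. For $n>2g$ we add $g$ blocks of the first kind and $n-2g$ of the third.

For $(1,2)$, take $L=\Z[i]^3$ and $I_\Z=\{(0,0,u)\}$, with
\[
(s,t,u)\cdot(s',t',u')=\Im(\bar su'+\bar tt'+\bar us').
\]
The following maps preserve the form and fix $I_\Z$:
\begin{align*}
A(s,t,u)&=(s,\ it,\ u-is),\\
B(s,t,u)&=(s,\ it+4s,\ u-4it+(2i-8)s),\\
AB(s,t,u)&=(s,\ -t+4is,\ u-4it+(i-8)s).
\end{align*}
The spaces $U_A$, $U_B$, $U_{AB}$ are given by $t=0$, $t=2(1+i)s$, $t=2is$. The quadratic forms of Lemma \ref{lag} are $|s|^2$, $6|s|^2$, $-|s|^2$. The value is $2+2+2=6$.

For $(1,1)$, restrict to $s\in\Z$ and take $u$ modulo $\Z$. The same formulas give $3$. For $(0,1)$, take $A=B$ to be a transvection with $\sign m(A)=1$.
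\end{proof}

\section{The differences of Meyer cocycles}
We first state the explicit formula.

\begin{theorem}\label{explicit}
\begin{enumerate}
\item[(1)] For every isotropic subspace $I\subset V$ and all $A,B\in P_I$,
\[
\hat\tau_V(A,B)-\hat\tau_{\bar V}(\bar A,\bar B)=\langle m(A)\rangle+\langle m(B)\rangle-\langle m(AB)\rangle\quad\text{in }W(\Q).
\]
\item[(2)] Let $g\ge0$ and $r\ge1$. Let $f:\M_{g,r}\to\M_h$ be induced by an embedding with $r-n$ complementary components. Then
\[
f^*\hat\tau_h-\theta^*\hat\tau_g=\delta\langle m_f\rangle,\qquad f^*\tau_h-\theta^*\tau_g=\delta\sign m_f,
\]
and the maximum of $|f^*\tau_h-\theta^*\tau_g|$ is $n+2\min(n,2g)$.
\end{enumerate}
\end{theorem}

To state the main theorem we need one definition. By a \emph{family} we mean a holomorphic family of polarized abelian varieties over a smooth connected complex quasi-projective variety $X$. Its monodromy is a symplectic representation of $\pi_1(X)$ on the first homology of a fiber.

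\begin{definition}
A collection $V_1,\dots,V_k$ of rational symplectic representations of a group $\Gamma$ is \emph{algebraic} if there are
\begin{itemize}
\item a finite index subgroup $\Gamma'\subset\Gamma$, a variety $X$ as above, and a surjection $\Gamma'\to\pi_1(X)$;
\item isotropic subspaces $I_j\subset V_j$ fixed pointwise by $\Gamma'$,
\end{itemize}
such that each symplectic representation $\bar V_j=I_j^\perp/I_j$ of $\Gamma'$ is the pullback of the monodromy of a family over $X$.
\end{definition}

A point $z$ of the universal cover $\tilde X$ gives a complex structure $J_j(z)$ on $\bar V_j\otimes\R$. The quadratic form $s_j=\tr(dJ_j\,dJ_j)$ descends to $X$. It is the pullback of the Siegel metric by the period map. Let $\g\subset\bigoplus_j\mathfrak{sp}(V_j)$ be the Lie algebra of the Zariski closure of the image of $\Gamma$. We regard each $\tau_{V_j}$ as a cocycle on $\Gamma$.

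\begin{theorem}[Main Theorem]\label{main}
Let $V_1,\dots,V_k$ be an algebraic collection and $c_1,\dots,c_k\in\Z$. The following are equivalent.
\begin{enumerate}
\item[(1)] The cocycle $\tilde\tau=\sum_jc_j\tau_{V_j}$ has a bounded cobounding function $\phi:\Gamma\to\R$.
\item[(2)] $\sum_jc_js_j=0$ at every point of $X$.
\item[(3)] $\sum_jc_j\tr(\xi_j^2)=0$ for every $(\xi_1,\dots,\xi_k)\in\g$.
\end{enumerate}
In this case $\phi$ is unique, and it is the class function
\begin{equation}\label{limit}
\phi(\gamma)=\lim_{N\to\infty}\frac1N\sum_{l=1}^N\tilde\tau(\gamma,\gamma^l).
\end{equation}
Any geometric homomorphisms $f_j:\Gamma\to\M_{h_j}$ $(1\le j\le k)$ on a common finite index subgroup $\Gamma\subset\M_{g,r}$ give an algebraic collection $V_j=H_1(\Sigma_{h_j})$.
\end{theorem}

For $\eta$ and $\theta$, the two representations have the same nontrivial composition factors, so (3) holds. The function \eqref{limit} is then Sato's $\sign m$.

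\begin{remark}\label{needed}
The theorem fails for arbitrary representations. For $t>2$, let $\rho_t$ send the generators of a free group to
$\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)$.
These Fuchsian representations are conjugate by orientation preserving homeomorphisms of the circle. So they have the same bounded Euler class, and hence the same bounded Meyer class \cite{bargeghys}. Thus (1) holds for the difference of $\rho_3$ and $\rho_4$. But the trace pairing of the logarithms of the two generators is $t^2$, so (3) fails.
\end{remark}

\subsection{Proof of the explicit formula}
Give $V\oplus V$ the symplectic form $\omega((x,y),(x',y'))=y\cdot y'-x\cdot x'$. For Lagrangians $K_1,K_2,K_3$, the Maslov index $\mu(K_1,K_2,K_3)\in W(\Q)$ is the class of the form
\[
\omega(w_1,w_2')=\omega(w_2,w_3')\quad\text{on}\quad\{(w_1,w_2,w_3)\in K_1\oplus K_2\oplus K_3\mid w_1+w_2+w_3=0\}.
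\]
It is alternating, invariant under the symplectic group, and a cocycle \cite{lv,thomas}. The last property means that, for a fixed Lagrangian $K_0$ and $e(K,K')=\mu(K_0,K,K')$,
\begin{equation}\label{cocycle}
\mu(K_1,K_2,K_3)=e(K_1,K_2)+e(K_2,K_3)+e(K_3,K_1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{explicit}]
(1) For $A\in P_I$ consider the Lagrangians
\[
L_A=\{(x,Ax)\mid x\in V\},\qquad R_A=\{(x,y)\in I^\perp\oplus I^\perp\mid y-Ax\in I\}.
\]
The vectors $(x,x)\in L_1$, $-(x+y,A(x+y))\in L_A$ and $(y,ABy)\in L_{AB}$ have sum zero exactly when $(A^{-1}-1)x+(B-1)y=0$. On such triples, $\omega(w_2,w_3')$ is the form \eqref{meyerform}. Thus $\mu(L_1,L_A,L_{AB})=\hat\tau_V(A,B)$. Each $R_A$ contains $I\oplus I$, with quotient the graph of $\bar A$. Thus $\mu(R_1,R_A,R_{AB})=\hat\tau_{\bar V}(\bar A,\bar B)$.

Put $d(A,B)=\mu(L_A,L_B,R_A)+\mu(L_B,R_B,R_A)$. By \eqref{cocycle},
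\[
d(A,B)=e(L_A,L_B)-e(R_A,R_B)+e(L_B,R_B)-e(L_A,R_A).
\]
Therefore
\[
\hat\tau_V(A,B)-\hat\tau_{\bar V}(\bar A,\bar B)=d(1,A)+d(A,AB)-d(1,AB).
\]
Applying $1\oplus A$ shows that $d(A,AB)=d(1,B)$. It remains to prove $d(1,A)=\langle m(A)\rangle$.

In a triple for $\mu(L_A,R_A,R_1)$, the vector $w_1$ lies in $L_A\cap(I^\perp\oplus I^\perp)\subset R_A$. So $\omega(w_1,w_2')=0$, and this index vanishes. A triple for $\mu(L_1,L_A,R_1)$ is given by $w_1=(v,v)$ and $w_2=(x,Ax)$ with $x\in U_A$ and $x+v\in I^\perp$. Then
\[
\omega(w_1,w_2')=v\cdot(A-1)x'=x\cdot(1-A)x',
\]
and Lemma \ref{lag} applies.

(2) The two identities follow from (1) and \eqref{mv}, since $\hat\tau$ is additive and vanishes for a trivial action. They give $|f^*\tau_h-\theta^*\tau_g|\le3n$.

The rank of \eqref{meyerform} is at most the rank of $1-B$. For $B=f(\psi)_*$, the image of $1-B$ lies in the image of $H_1(S)$, which has dimension $2g+n$. So $|f^*\tau_h|\le2g+n$ and $|\theta^*\tau_g|\le2g$. The difference is therefore at most $\min(3n,4g+n)=n+2\min(n,2g)$ in absolute value. Proposition \ref{attained} shows that this value is attained.
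\end{proof}

\subsection{Proof of Main Theorem}
We begin with the last assertion. Let $Y_j$ be the covering which defines $f_j$. The second summand of \eqref{mv} is the monodromy of a constant family, so only $H_1(\hat Y_j)$ matters. If $2g+r\le2$, it is zero and $X$ can be a point.

Otherwise, let $\mathcal T$ be the Teichm\"uller space of $\Sigma_g$ with $r$ marked points. Choose a finite index subgroup $\Gamma'\subset\Gamma$ which acts trivially on every $H_1(\hat Y_j;\Z/3)$, and whose image $\bar\Gamma$ in the mapping class group of the marked surface is torsion free. Then $X=\mathcal T/\bar\Gamma$ is smooth and quasi-projective. An element of $\Ker(\Gamma'\to\bar\Gamma)$ acts on $H_1(\hat Y_j;\Z)$ as a deck transformation. This action has finite order and is trivial modulo $3$, so it is trivial. Pulling complex structures back to the branched coverings $\hat Y_j$ and taking Jacobians gives the required families over $X$.

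\medskip
Next we make some reductions. If $\tilde\tau=\delta\phi$, then
\[
\sum_{l=1}^N\tilde\tau(\gamma,\gamma^l)=(N+1)\phi(\gamma)-\phi(\gamma^{N+1}).
\]
For bounded $\phi$ this gives \eqref{limit}, and so uniqueness. Since $\tilde\tau$ is invariant under conjugation, $\phi$ is a class function. Formula \eqref{limit} also shows that $\phi$ descends to any quotient group to which $\tilde\tau$ descends.

Restriction to a finite index subgroup is injective on real bounded cohomology, by the transfer. So (1) is unchanged by passing to such a subgroup, and so are (2) and (3). By Theorem \ref{explicit}, replacing $V_j$ by $\bar V_j$ does not change (1). It does not change (3) either, since $\g$ acts by zero on $I_j$ and on $V_j/I_j^\perp$, and maps onto the Lie algebra for the $\bar V_j$.

We may therefore assume that $\Gamma=\pi_1(X)$, that all $I_j=0$, and that the Zariski closure $\mathbf G$ of the monodromy is connected.

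\medskip
We recall the bounded model of Siegel space. Fix a complex structure $J_0$ on $V_\R$ compatible with the polarization. Write $V_\C=F\oplus\bar F$, where $F$ is the $(-i)$-eigenspace of $J_0$. The group $\Sp(V_\R)$ preserves a Hermitian form $|x_1|^2-|x_2|^2$ on $F\oplus\bar F$. The $(-i)$-eigenspace of any other compatible complex structure $J$ is the graph of a map $Z:F\to\bar F$ with $\|Z\|<1$, and period maps are holomorphic in the coordinate $Z$. Write $A=(A_{ab})$ in blocks, and denote its action on Siegel space by $Z\mapsto AZ$. Invariance of the Hermitian form reads
\begin{equation}\label{transform}
1-W^*Z=(A_{11}+A_{12}W)^*\,\bigl(1-(AW)^*(AZ)\bigr)\,(A_{11}+A_{12}Z).
\end{equation}

Put $\ell(Z,W)=\tr\log(1-W^*Z)$. It is holomorphic in $Z$, and $\ell(W,Z)=\overline{\ell(Z,W)}$. The eigenvalues of $1-W^*Z$ have positive real part, so $\Im\ell$ is \emph{bounded}. If $j_A(Z)$ is a holomorphic logarithm of $\det(A_{11}+A_{12}Z)$, then
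\[
\ell(AZ,AW)=\ell(Z,W)-j_A(Z)-\overline{j_A(W)}.
\]
Indeed, by \eqref{transform} the two sides differ by a constant in $2\pi i\Z$, and both are real when $Z=W$. This has two consequences.

First, the complex Hessian of $-\ell(Z,Z)$ is invariant. At $Z=0$ it is $\tr(dZ^*dZ)=\frac18\tr(dJ\,dJ)$, so it equals $\frac18\tr(dJ\,dJ)$ everywhere.

Second, $\Im(\ell(Z_0,Z_1)+\ell(Z_1,Z_2)+\ell(Z_2,Z_0))$ is invariant. Evaluating it on $(0,A0,AB0)$ and on $(A^{-1}0,0,B0)$ gives a bounded cocycle
\[
\sigma_V(A,B)=\Im\ell(A0,AB0)=\Im\ell(B0,A^{-1}0).
\]
Put $D(A)=\det A_{11}$. Taking $W=A^{-1}0$ in \eqref{transform}, first with $Z=0$ and then with $Z=B0$, we find
\begin{equation}\label{det}
\exp\ell(B0,A^{-1}0)=\frac{D(AB)}{D(A)D(B)}.
\end{equation}

The map $D/|D|:\Sp(V_\R)\to S^1$ is an isomorphism on fundamental groups. So \eqref{det} shows that $\sigma_V/2\pi$ represents, up to sign, the class of the universal covering extension of $\Sp(V_\R)$. The Meyer cocycle represents four times this class, up to sign, on $\Sp(V_\R)$ regarded as a discrete group \cite{meyer72,turaev,bargeghys}. Hence
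\[
\tau_V-\kappa\sigma_V=\delta b_V,\qquad\kappa=\pm2/\pi,
\]
for a real function $b_V$. The sign does not depend on $V$, because both cocycles are additive under orthogonal sums. Every element of $\Sp(V_\R)$ is a product of a bounded number of transvections, each of which is a commutator. Since $\delta b_V$ is bounded, it follows that $b_V$ is bounded.

Now fix $o\in\tilde X$ and use $J_j(o)$ as the origin of the Siegel space of $V_j$. The period maps $Z_j$ are holomorphic and equivariant, and $Z_j(o)=0$. Define
\[
\Phi(z,w)=\sum_jc_j\,\ell(Z_j(z),Z_j(w)),\qquad a=\Im\Phi,\qquad\sigma(\gamma,\gamma')=a(\gamma o,\gamma\gamma'o).
\]
Then $\Phi(z,o)=\Phi(o,w)=0$. We have shown that (1) holds if and only if $\sigma=\sum c_j\sigma_{V_j}$ has a bounded cobounding function. The main theorem now follows from the next three lemmas.

\begin{lemma}\label{lemA}
Condition (2) is equivalent to $\Phi\equiv0$. In particular (2) implies (1).
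\end{lemma}
\begin{lemma}\label{lemB}
Condition (1) implies (2).
\end{lemma}
\begin{lemma}\label{lemC}
Conditions (2) and (3) are equivalent.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemA}]
The complex Hessian of $-8\Phi(z,z)$ is $\sum c_js_j$. So $\Phi\equiv0$ implies (2).

Conversely, (2) gives $\Phi(z,z)=h(z)+\overline{h(z)}$ near $o$, with $h$ holomorphic. A function holomorphic in $z$ and antiholomorphic in $w$ is determined by its values on the diagonal. So $\Phi(z,w)=h(z)+\overline{h(w)}$ near $(o,o)$. Since $\Phi(z,o)=\Phi(o,w)=0$, the function $\Phi$ vanishes near $(o,o)$, and hence everywhere. Then $\sigma=0$, which gives (1).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemB}]
Every nonzero tangent vector of $X$ is tangent to a smooth connected locally closed algebraic curve. We can make this curve hyperbolic by deleting points, and (1) pulls back to it. So we may assume that $\tilde X$ is the unit disk $\mathbf D$ and that $\Gamma$ is a torsion free Fuchsian group of finite covolume. The function $a$ is bounded, antisymmetric, and harmonic in each variable.

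\emph{Step 1: there is a bounded Borel function $u$ on $\mathbf D$ such that}
\begin{equation}\label{inv}
a(z,w)-u(z)+u(w)\quad\text{is invariant under the diagonal action of }\Gamma.
\end{equation}
Write $\sigma=\delta\psi$ with $\psi$ bounded. Then
\[
a(\gamma o,\gamma'o)=\psi(\gamma)+\psi(\gamma^{-1}\gamma')-\psi(\gamma').
\]
A Borel fundamental domain gives an equivariant Borel map $z\mapsto\gamma_z$ from $\mathbf D$ to $\Gamma$. Put $u(z)=\psi(\gamma_z)+a(z,\gamma_zo)$. The function $C(z_0,z_1,z_2)=a(z_0,z_1)+a(z_1,z_2)+a(z_2,z_0)$ is invariant, and
\[
a(z,w)-u(z)+u(w)=C(z,w,\gamma_wo)+C(z,\gamma_wo,\gamma_zo)+\psi(\gamma_z^{-1}\gamma_w).
\]
Each term on the right is invariant.

\emph{Step 2: we can take $u$ harmonic.} Let $\Delta$ be the hyperbolic Laplacian, and let $M_T=\frac1T\int_0^Te^{t\Delta}dt$. This operator is given by a positive radial kernel of mass one. It commutes with $\Gamma$, fixes bounded harmonic functions, and does not increase the supremum norm. Applying it in both variables shows that \eqref{inv} holds with $M_Tu$ in place of $u$. As distributions,
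\[
\Delta M_Tu=\frac{e^{T\Delta}u-u}{T}\longrightarrow0\qquad(T\to\infty).
\]
Take a weak-$*$ limit of $M_Tu$ in $L^\infty(\mathbf D)$ along a sequence $T\to\infty$. It is harmonic by Weyl's lemma, and it still satisfies \eqref{inv}.

\emph{Step 3.} The function in \eqref{inv} is now bounded and harmonic in each variable. It is therefore the Poisson integral of a unique element of $L^\infty(S^1\times S^1)$ \cite[Chapter 2]{rudin}. By uniqueness this element is $\Gamma$-invariant. A Fuchsian group of finite covolume acts ergodically on $S^1\times S^1$ \cite{hopf}. Hence the function is constant, and $\partial_z\partial_{\bar w}a=0$.

Since $a=(\Phi-\bar\Phi)/2i$ and $\bar\Phi$ is antiholomorphic in $z$, we obtain $\partial_z\partial_{\bar w}\Phi=0$. On the diagonal this is (2).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemC}]
Put $V=\bigoplus V_j$ and $J=\bigoplus J_j$. We use three standard facts.
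\begin{itemize}
\item The connected monodromy group $\mathbf G$ is semisimple \cite[4.2.9]{hodge2}.
\item The monodromy invariant elements of each $V^{\otimes p}\otimes(V^*)^{\otimes p'}$ form a Hodge substructure which does not depend on the point of $\tilde X$. This is the theorem of the fixed part \cite[4.1.2]{hodge2}, \cite[7.22]{schmid}.
\item A reductive subgroup of $\mathrm{GL}(V)$ is the pointwise stabilizer of its invariant tensors \cite[3.1]{cycles}.
\end{itemize}
By the second fact, $J(z)$ acting on tensors as a derivation preserves the spaces of invariants, and its restriction to them is independent of $z$. By the third fact,
\begin{equation}\label{J}
J(z)-J(o)\in\g_\R,\qquad[J(z),\g_\R]\subset\g_\R .
\end{equation}
In particular $dJ$ takes values in $\g_\R$, so (3) implies (2).

Assume (2), so that $\Phi\equiv0$. By \eqref{det}, the rational function $\chi(A)=\prod_jD(A_j)^{c_j}$ on $\mathbf G$ satisfies $\chi(AB)=\chi(A)\chi(B)$ on the image of $\Gamma$. By Zariski density this is an identity of rational functions on $\mathbf G\times\mathbf G$. Hence $\log\chi(e^{t\xi})$ is linear in $t$ near $0$, for every $\xi\in\g_\R$.

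By \eqref{J}, conjugation by $J(o)=\exp(\frac\pi2J(o))$ preserves $\g_\R$. So $\g_\R=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ commutes and $\mathfrak p$ anticommutes with $J(o)$. An element $\xi\in\mathfrak p$ has zero diagonal blocks, and so
\[
\log D(e^{t\xi_j})=\frac{t^2}4\tr(\xi_j^2)+O(t^3).
\]
Thus the invariant rational form $q(\xi,\xi')=\sum c_j\tr(\xi_j\xi_j')$ vanishes on $\mathfrak p\times\mathfrak p$. It is preserved by conjugation by $J(o)$, so it also vanishes on $\mathfrak k\times\mathfrak p$. Its radical $\mathfrak r$ is therefore an ideal defined over $\Q$ with $\mathfrak p\subset\mathfrak r_\R$.

Let $\mathfrak c$ be the unique ideal complementary to $\mathfrak r$. Then $\mathfrak c_\R$ is stable under conjugation by $J(o)$ and meets $\mathfrak p$ trivially, so $\mathfrak c_\R\subset\mathfrak k$. Hence $\tr_V(\xi^2)$ is negative definite on $\mathfrak c_\R$. The group $\Gamma$ preserves this form and the lattice $\mathfrak c\cap\operatorname{End}(V_\Z)$, where $V_\Z$ is the integral homology. So it acts on $\mathfrak c$ through a finite group. As $\mathbf G$ is connected, $\mathfrak c$ is central in $\g$, and hence zero. Thus $q=0$, which is (3).
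\end{proof}

\begin{corollary}\label{isogeny}
Let $\mathcal A_1$ and $\mathcal A_2$ be families over $X$ with monodromies $V_1$ and $V_2$. Suppose that the monodromy of $\mathcal A_2$ is Zariski dense in $\Sp(V_2)$, with $V_2\neq0$. Then $\tau_{V_1}-\tau_{V_2}$ has a bounded cobounding function if and only if, over a finite \'etale cover of $X$, the family $\mathcal A_1$ is isogenous to the product of $\mathcal A_2$ and a constant abelian variety.
\end{corollary}
\begin{proof}
Such an isogeny implies (3).

Conversely, assume (3). The kernel of $\g\to\mathfrak{sp}(V_2)$ is semisimple and acts faithfully on $V_1$ with zero trace form. By Cartan's criterion it is zero. So $V_1$ is a representation of $\g\cong\mathfrak{sp}(V_2)$ of Dynkin index one. The index is additive, and it is at least two for every nontrivial irreducible representation other than the standard one \cite{dynkin}. Hence $V_1$ is the sum of $V_2$ and a trivial representation.

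Pass to a finite cover on which $\mathbf G$ is connected. By the theorem of the fixed part, the trivial summand is a constant Hodge substructure. The invariant line in $\operatorname{Hom}(V_2,V_1)$ is a rational Hodge structure of weight $0$ and dimension one, so it has type $(0,0)$. This gives the isogeny.
\end{proof}

\subsection{The monodromy of coverings}
Let $S=\Sigma_{g,r}$ with $r\geq1$, and let $Y_G\to S$ be a connected Galois covering with finite group $G$. The action of $\Gamma_{Y_G}$ commutes with $G$. So
\[
H_1(\hat Y_G;\C)=\bigoplus_\rho\rho\otimes W_\rho ,
\]
where $\rho$ runs over the irreducible representations of $G$, and $\Gamma_{Y_G}$ acts on each $W_\rho$. We quote two results about these actions.

\begin{theorem}[Landesman--Litt \cite{ll}]\label{LL}
If $g\ge2$, the action on each $W_\rho$ is not unitary. In particular it has infinite image.
\end{theorem}

\begin{theorem}[Landesman--Litt--Sawin \cite{lls}]\label{LLS}
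Let $d$ be the largest dimension of an irreducible representation of $G$. If $g>\max(2d+1,d^2)$, the connected monodromy group on $H_1(\hat Y_G;\C)$ is the commutator subgroup of the centralizer of $G$ in the symplectic group.
\end{theorem}

Let $Y\to S$ be the covering associated with a finite $G$-set $\Omega$. Give $\R^\Omega$ its standard inner product. Transfer gives an isomorphism
\begin{equation}\label{transfer}
H_1(\hat Y;\R)\cong\bigl(H_1(\hat Y_G;\R)\otimes\R^\Omega\bigr)^G,
\end{equation}
which is equivariant and multiplies the intersection form by $|G|$. In particular $H_1(\hat Y;\C)=\bigoplus_\rho W_\rho^{\oplus\nu(\rho)}$, where $\nu(\rho)$ is the multiplicity of $\rho$ in $\C^\Omega$.

For a simple closed curve $\alpha\subset S$, let $\tilde\alpha$ run over the components of its preimage in $Y$. Define an endomorphism of $H_1(\hat Y)$ by
\[
N_\alpha x=\sum_{\tilde\alpha}\frac{x\cdot\tilde\alpha}{\deg\tilde\alpha}\,\tilde\alpha .
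\]
Then $N_\alpha^2=0$. For sufficiently divisible $k$, the $k$-th power of the Dehn twist along $\alpha$ acts as $1\pm kN_\alpha$. So the $N_\alpha$, taken simultaneously on any finite set of coverings, give an element of the Lie algebra of the monodromy group. We have
\begin{equation}\label{trace}
\tr(N_\alpha N_\beta)=-\sum_{\tilde\alpha,\tilde\beta}\frac{(\tilde\alpha\cdot\tilde\beta)^2}{\deg\tilde\alpha\,\deg\tilde\beta}.
\end{equation}

\subsection{The difference $f_1^*\tau_{h_1}-f_2^*\tau_{h_2}$ for two coverings}
Let $f_1,f_2$ be geometric homomorphisms defined by nonempty coverings $Y_1,Y_2$ of $S$, with fibers $\Omega_1,\Omega_2$. Let $G$ be the image of $\pi_1(S)$ acting on $\Omega_1\amalg\Omega_2$. Put $\Gamma=\Gamma_{Y_1}\cap\Gamma_{Y_2}$. This group equals $\Gamma_{Y_G}$, since $Y_G$ is a component of a fiber product of copies of $Y_1$ and $Y_2$.

The two coverings are \emph{Gassmann equivalent} if $\Omega_1$ and $\Omega_2$ have the same permutation character. It is classical that such coverings have isogenous Jacobians \cite{kr}.

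\begin{theorem}\label{cover}
If $Y_1$ and $Y_2$ are Gassmann equivalent, then on $\Gamma$
\[
f_1^*\tau_{h_1}-f_2^*\tau_{h_2}=\delta(\sign m_{f_1}-\sign m_{f_2}).
\]
Conversely, suppose that the left side has a bounded cobounding function on some finite index subgroup of $\Gamma$. Then the coverings are Gassmann equivalent in each of the following cases.
\begin{enumerate}
\item[(a)] $g\ge2$ and $Y_2$ is a trivial covering. Thus $Y_1$ is then trivial of the same degree.
\item[(b)] Both coverings are trivial over a common subsurface $\Sigma_{1,1}\subset S$.
\item[(c)] $g>\max(2d+1,d^2)$, with $d$ as in Theorem \ref{LLS}.
\end{enumerate}
\end{theorem}
\begin{proof}
Isomorphic orthogonal representations of $G$ are isometric. So for Gassmann equivalent coverings, \eqref{transfer} gives an equivariant symplectic isomorphism $H_1(\hat Y_1;\R)\cong H_1(\hat Y_2;\R)$. The formula follows from Theorem \ref{explicit}(1) and \eqref{mv}.

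For the converse, let $\g$ be the Lie algebra of the monodromy group on $H_1(\hat Y_1)\oplus H_1(\hat Y_2)$. It is semisimple. By the main theorem, the trace forms of the two summands agree on $\g$.

(a) Here $H_1(\hat Y_2)$ is a sum of copies of $H=H_1(\Sigma_g)$. The argument of Corollary \ref{isogeny} shows that $\g\to\mathfrak{sp}(H)$ is an isomorphism. Let $\alpha$ and $\beta$ be simple closed curves meeting transversally in a single point $p$. The relation $[[N_\alpha,N_\beta],N_\alpha]=-2N_\alpha$ holds on $H$, and hence in $\g$. Since $N_\alpha^2=0$, we get
\begin{equation}\label{aba}
N_\alpha N_\beta N_\alpha=-N_\alpha\quad\text{on }H_1(\hat Y_1).
\end{equation}

Take $\Omega_1$ to be the fiber over $p$. For $x\in H_1(\hat Y_1)$, let $v_x\in\R^{\Omega_1}$ take the value $(x\cdot\tilde\alpha)/\deg\tilde\alpha$ at the points lying on $\tilde\alpha$. Let $P_\beta$ be the orthogonal projection onto the $\beta$-invariant functions. The number $N_\alpha x\cdot\tilde\beta$ is, up to sign, the sum of $v_x$ over the points of $\Omega_1$ on $\tilde\beta$. Therefore
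\[
x\cdot N_\alpha x=\|v_x\|^2,\qquad -x\cdot N_\alpha N_\beta N_\alpha x=N_\alpha x\cdot N_\beta N_\alpha x=\|P_\beta v_x\|^2 .
\]
By \eqref{aba}, $v_x$ is $\beta$-invariant. It is $\alpha$-invariant by definition, and it does not depend on $\beta$.

The loop $\alpha$ and all such loops $\beta$ generate $\pi_1(S,p)$. Indeed, complete one pair $\alpha,\beta$ to a standard system of generators. For each further generator $\gamma$, one of $\gamma^{\pm1}\beta$ is represented by a simple loop meeting $\alpha$ only at $p$, transversally. So $v_x$ is constant on each orbit of $\pi_1(S)$ in $\Omega_1$.

Let $\mathcal P\subset H_1(\hat Y_1)$ be the sum, over the components of $\hat Y_1$, of the kernels of the projections to $H$. For $x\in\mathcal P$, the sum of $v_x$ over each orbit is zero, so $v_x=0$. Thus the nonzero element $N_\alpha$ of the simple Lie algebra $\g$ kills the submodule $\mathcal P$. Hence $\g$ kills $\mathcal P$, and the monodromy on $\mathcal P$ is finite.

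But $\mathcal P\otimes\C$ contains $W_\rho$ for every nontrivial $\rho$ occurring in $\C^{\Omega_1}$. By Theorem \ref{LL} there is no such $\rho$, so $Y_1$ is trivial. The degrees agree by \eqref{trace}.

(b) Choose curves $\alpha,\beta_0\subset\Sigma_{1,1}$ meeting once. Cut $S$ along $\alpha$ and cap the two new circles with disks. Both coverings extend over the resulting surface, and their joint monodromy group is still $G$. The curve $\beta_0$ becomes an arc joining the two disks. Pushing one disk along a loop carries it to another embedded arc. This closes up in $S$ to a simple closed curve $\beta$ which meets $\alpha$ once and has the monodromy of that loop. So every conjugacy class of $G$ is the monodromy $\gamma$ of such a curve $\beta$.

Each $\tilde\alpha$ has degree one, and it meets exactly one $\tilde\beta$, in one point. By \eqref{trace}, $-\tr(N_\alpha N_\beta)$ on $H_1(\hat Y_j)$ is the number of cycles of $\gamma$ on $\Omega_j$. This is the average of the permutation character $\chi_j$ over the cyclic group $\langle\gamma\rangle$. Since $\chi_j$ is constant on the generators of $\langle\gamma\rangle$, induction on the order of $\gamma$ gives $\chi_1=\chi_2$.

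(c) By Theorem \ref{LLS}, the complexified monodromy Lie algebra on $H_1(\hat Y_G)$ has one factor for each pair $\{\rho,\bar\rho\}$. This factor is $\mathfrak{sp}(W_\rho)$, $\mathfrak{so}(W_\rho)$ or $\mathfrak{sl}(W_\rho)$, and it acts only on $W_\rho$ and $W_{\bar\rho}$. Its trace form on $W_\rho$ is nonzero, since $\dim W_\rho\ge2g-2\ge6$. The multiplicities in $\C^{\Omega_j}$ satisfy $\nu_j(\rho)=\nu_j(\bar\rho)$. Comparing the two trace forms on this factor gives $\nu_1(\rho)=\nu_2(\rho)$.
\end{proof}

\begin{corollary}
Let $g\ge2$, and let $f:\Gamma_Y\to\M_h$ be a geometric homomorphism. Then $f^*\tau_h-\theta^*\tau_g$ has a bounded cobounding function if and only if $Y\to\Sigma_{g,r}$ has degree one. In that case the function is $\sign m_f$.
\end{corollary}

\begin{remark}
The bound $g\ge2$ in the corollary is optimal. For an unbranched connected covering of a torus we have $H_1(\hat Y)\cong H_1(\Sigma_1)$, so condition (3) holds in every degree.

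In genus $2$, the converse in Theorem \ref{cover} fails for general pairs of coverings. The hyperelliptic involution of $\Sigma_2$ extends to a handlebody and inverts free generators $x,y$ of its fundamental group. Let $x$ and $y$ act on $\Omega_1=\Z/7$ by $t\mapsto t+1$ and $t\mapsto2t$, and on $\Omega_2=\Z/7$ by the inverse maps. The word $yxy^{-1}x^{-2}$ acts trivially on $\Omega_1$ and has no fixed point on $\Omega_2$. So the two coverings of $\Sigma_{2,1}$ are not Gassmann equivalent. For every complex structure on $\Sigma_2$, however, the hyperelliptic involution lifts to an isomorphism $\hat Y_1\cong\hat Y_2$. Hence $s_1=s_2$, and by the main theorem the difference of the two Meyer cocycles has a bounded cobounding function.
\end{remark}

\end{document}
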